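\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{hyperref,url}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\GLP}{\mathsf{GLP}}
\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\DC}{\mathsf{DC}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\otp}{\operatorname{otp}}
\newcommand{\D}{\Diamond}


\title{Neighbourhood completeness of the provability logic $\GLP$ and the axiom of choice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We determine what the neighbourhood completeness of the provability logic $\GLP$ requires of set theory. We prove in $\ZF$ that, if some $\GLP$-frame refutes $\Box_{n+2}\bot$, where $n\geqslant 1$, then there is a non-principal ultrafilter on $\omega$ or a $\Pi^1_n$-indescribable cardinal in $L$. Consequently, the completeness theorem of Beklemishev and Gabelaia is independent of $\ZF+\DC$: consistently, the logic of all $\GLP$-frames is $\GLP+\Box_3\bot$. The bound is exact, since completeness of $\GLP$ in the absence of non-principal ultrafilters on $\omega$ turns out to be equiconsistent with the existence of a $\Pi^1_n$-indescribable cardinal for every $n$. Strong completeness, in contrast, implies the existence of such an ultrafilter outright.\\\\
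\textit{Keywords:} provability logic, neighbourhood semantics, axiom of choice, ultrafilters, indescribable cardinals, constructible universe.
\end{abstract}

\section{Introduction}

The provability logic $\GLP$ of Japaridze \cite{Jap} has modal connectives $\Box_0,\Box_1,\dotsc$, which stand for provability predicates of increasing strength. In every Kripke frame for this logic, the formula $\Box_1\bot$ is valid. For this reason, $\GLP$ is studied by means of neighbourhood frames or, equivalently, of scattered multitopological spaces called $\GLP$-spaces \cite{BBI,BG14}. Even here, it is hard to find a frame in which none of the formulas $\Box_n\bot$ is valid. Two sources of such frames are known.

The first is the axiom of choice. Beklemishev and Gabelaia \cite{BG13} used maximal topologies, obtained from Zorn's lemma, to prove that $\GLP$ is neighbourhood complete. Shamkanov \cite{Sham} constructed maximal topologies on spaces of ultrafilters and established strong completeness, both for $\GLP$ and for its extension with non-well-founded derivations.

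The second is large cardinals. The ordinals carry a canonical $\GLP$-space, which begins with the left, the interval and the club topologies. Its higher topologies have limit points only if strong forms of stationary reflection hold, and indescribable cardinals suffice for this \cite{BG14,Bag}. For recent completeness results concerning one or two of these topologies, see \cite{Gol}.

Neither source gives an explicit semantics on the basis of the usual axioms. The non-constructive character of the spaces from \cite{BG13} led Beklemishev and Wang \cite{BW} to pass to general frames, and Aguilera and Stepanov \cite{AS} ask whether strong completeness holds for any class of easily described spaces. To our knowledge, it has not been known whether the axiom of choice can be removed from the completeness theorem.

We show that there is no third source. Theorem \ref{main} says that, if an arbitrary frame refutes $\Box_{n+2}\bot$ at a world $x$, where $n\geqslant1$, then one of its neighbourhood filters yields a non-principal ultrafilter on $\omega$, or the cofinality of the rank of $x$ is $\Pi^1_n$-indescribable in the constructible universe $L$. The proof takes place in $\ZF$. It follows that neighbourhood completeness of $\GLP$ cannot be proved in $\ZF$ with the axiom of dependent choice ($\DC$), even for the fragment with four modalities. It also follows that $\ZFC$ cannot prove completeness with respect to definable frames on the ordinals or on the reals.

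We then show that these large cardinals are exactly what is needed. For this purpose, we give a short choice-free construction that turns frames refuting the formulas $\Box_n\bot$ into countermodels for all non-theorems of $\GLP$ (Theorem \ref{transfer}). In a standard model without non-principal ultrafilters on $\omega$, we obtain that $\GLP$ is complete if and only if $L$ has a $\Pi^1_n$-indescribable cardinal for every $n$ (Theorem \ref{inN}). Finally, we prove that large cardinals are of no help for strong completeness: there is a consistent set of formulas each model of which yields a non-principal ultrafilter on $\omega$ (Theorem \ref{strong}).

The closest earlier results concern stationary reflection in $\ZFC$. Magidor \cite{Mag} showed that simultaneous reflection at $\omega_2$ makes $\omega_2$ weakly compact in $L$. Bagaria, Magidor and Sakai \cite{BMS} characterized $\Pi^1_n$-indescribability in $L$ by higher stationary reflection (see also \cite{Bag,BrW}), and Brickhill \cite{Bri} proved that higher stationarity is downward absolute to $L$ under a normality assumption on the corresponding filters. From this tradition, we take the idea of obtaining large cardinals in $L$ by threading coherent constructible sequences. In our setting, the worlds are not ordinals and the filters are arbitrary, so normality is not available. We derive a substitute for it from the modal axioms and the absence of ultrafilters.

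\section{Neighbourhood semantics}

In this section, we fix notation and collect elementary properties of frames. Unless stated otherwise, we argue in $\ZF$ throughout the article.

Formulas are built from countably many variables and $\bot$ by means of $\to$ and $\Box_k$ for $k\in\omega$, and $\D_k\varphi$ abbreviates $\neg\Box_k\neg\varphi$. The logic $\GLP$ has the rules of modus ponens and necessitation, and the following axioms:
\begin{itemize}
\item[(i)] classical tautologies;
\item[(ii)] $\Box_k(\varphi\to\psi)\to(\Box_k\varphi\to\Box_k\psi)$;
\item[(iii)] $\Box_k(\Box_k\varphi\to\varphi)\to\Box_k\varphi$;
\item[(iv)] $\D_k\varphi\to\Box_{k+1}\D_k\varphi$;
\item[(v)] $\Box_k\varphi\to\Box_{k+1}\varphi$.
\end{itemize}
It proves $\Box_k\varphi\to\Box_k\Box_k\varphi$. By arithmetical soundness, all formulas $\D_k^m\top$ are consistent with $\GLP$.

A \emph{neighbourhood $\GLP$-frame}, or simply a \emph{frame}, is a set $X$ with operations $\D_0,\D_1,\dotsc$ on $\mathcal P(X)$ such that, for all $k$ and all $A,B\subseteq X$,
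\begin{itemize}
\item[(F1)] $\D_k\emptyset=\emptyset$ and $\D_k(A\cup B)=\D_kA\cup\D_kB$;
\item[(F2)] $\D_kA\subseteq\D_k(A\setminus\D_kA)$;
\item[(F3)] $\D_{k+1}A\subseteq\D_kA$;
\item[(F4)] $\D_kA\subseteq\Box_{k+1}\D_kA$,
\end{itemize}
where $\Box_kA=X\setminus\D_k(X\setminus A)$. These conditions say that the powerset algebra satisfies the axioms of $\GLP$. In particular, they imply \emph{transitivity}: $\D_k\D_kA\subseteq\D_kA$. A valuation $v$ assigns subsets of $X$ to formulas and commutes with the connectives. A formula $\varphi$ is \emph{valid} in $X$ if $v(\varphi)=X$ for all $v$, and is \emph{refuted} by $X$ otherwise. So $X$ refutes $\Box_k\bot$ if and only if $\D_kX\neq\emptyset$. We say that $\GLP$ is \emph{complete} if every non-theorem is refuted by some frame.

A set $V\subseteq X$ is \emph{$k$-open} if $V\subseteq\Box_kV$. The $k$-open sets form a scattered topology whose derived set operator is $\D_k$, and frames correspond to $\GLP$-spaces in this way \cite{BG14}. Every $k$-open set is $(k+1)$-open. Each set $\Box_kA$ is $k$-open, and each set $\D_kA$ is $(k+1)$-open.

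For a world $x\in X$, put $\mathcal F_k(x)=\{A\subseteq X\mid x\in\Box_kA\}$. This is a filter, improper if $x\notin\D_kX$, and $\mathcal F_k(x)\subseteq\mathcal F_{k+1}(x)$. We say that a property holds \emph{for $k$-almost all $y$ at $x$} if the set of worlds $y$ having it belongs to $\mathcal F_k(x)$. Note that $x\in\D_kA$ if and only if $A$ meets every member of $\mathcal F_k(x)$.

\begin{lem}\label{elementary}
Let $X$ be a frame.
\begin{enumerate}
\item Any subset $Y\subseteq X$ with the operations $A\mapsto Y\cap\D_kA$ is a frame.
\item For all $n$ and $m$, we have $\D_{n+1}X\subseteq\D_n^{m+1}X\subseteq\D_n^mX$.
\item If $V\cap W=\emptyset$ and $W$ is $k$-open, then $\D_{k+1}V\cap\D_{k+1}W=\emptyset$.
\end{enumerate}
\end{lem}
\begin{proof}
1. Conditions (F1) and (F3) are immediate. For $A\subseteq Y$, we have $A\setminus(Y\cap\D_kA)=A\setminus\D_kA$, which gives (F2), and $Y\setminus(Y\cap\D_kA)\subseteq X\setminus\D_kA$, which gives (F4).

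2. The second inclusion holds by monotonicity. The first is (F3) for $m=0$. If $x\in\D_{n+1}X$ and $x\in\D_n^{m+1}X$, then $x\in\Box_{n+1}\D_n^{m+1}X$ by (F4). Hence $x\in\D_{n+1}\D_n^{m+1}X\subseteq\D_n^{m+2}X$.

3. Since $W$ is $k$-open and misses $V$, it misses $\D_kV$. Therefore $\D_{k+1}V\subseteq\D_kV\subseteq\Box_{k+1}\D_kV\subseteq\Box_{k+1}(X\setminus W)$.
\end{proof}

We call the frame from the first item the \emph{subframe} $Y$. Note that $Y$ is not required to be open.

Put $X^0=X$ and $X^{\alpha+1}=\D_0X^\alpha$, and take intersections at limit stages. By transitivity, this sequence is decreasing, so it stabilizes. By (F2), its final value is $\emptyset$. The \emph{rank} $\rho(x)$ is the ordinal $\alpha$ such that $x\in X^\alpha\setminus X^{\alpha+1}$.

\begin{definition}
A \emph{height function} on a frame $X$ is a map $f$ from $X$ to the ordinals such that, for any $x\in X$,
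\begin{itemize}
\item $f(y)<f(x)$ for $1$-almost all $y$ at $x$;
\item for each $\gamma<f(x)$, we have $f(y)>\gamma$ for $1$-almost all $y$ at $x$.
\end{itemize}
\end{definition}

The rank is a height function. Indeed, $x\notin\D_0X^{\rho(x)}$, and $x\in X^{\gamma+1}\subseteq\Box_1X^{\gamma+1}$ for $\gamma<\rho(x)$ by (F4). The restriction of a height function to a subframe is again a height function. If $f$ is a height function and $x\in\D_kA$ for some $k\geqslant1$, then $f(x)$ is a non-zero limit ordinal and $f(A)\cap f(x)$ is unbounded in it.

\section{From non-trivial frames to completeness}

In this section, we show that validity of a formula $\Box_n\bot$ is the only possible obstacle to completeness. The countermodels will be subframes of products of a given frame with finite relational structures.

\begin{lem}\label{product}
Suppose $X$ is a frame and $T$ is a finite set with transitive relations $S_0\supseteq S_1\supseteq\dotsb$ such that $t\,S_{k+1}\,u$ and $t\,S_k\,s$ imply $u\,S_k\,s$. For $A\subseteq X\times T$, put $A_s=\{x\mid(x,s)\in A\}$ and
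\[\D_kA=\{(x,t)\mid x\in\D_kA_s\text{ for some $s$ with }t\,S_k\,s\}.\]
Then $X\times T$ is a frame.
\end{lem}
\begin{proof}
Conditions (F1) and (F3) are clear. Assume $(x,t)\in\D_kA$.

To check (F2), let $B=\bigcup\{A_s\mid t\,S_k\,s\}$. We have $x\in\D_kB\subseteq\D_k(B\setminus\D_kB)$. Since $T$ is finite, $x\in\D_k(A_s\setminus\D_kB)$ for some $s$ with $t\,S_k\,s$. Transitivity of $S_k$ gives $(\D_kA)_s\subseteq\D_kB$. Hence $A_s\setminus\D_kB\subseteq(A\setminus\D_kA)_s$ and $(x,t)\in\D_k(A\setminus\D_kA)$.

To check (F4), take $s$ such that $t\,S_k\,s$ and $x\in\D_kA_s$. Whenever $t\,S_{k+1}\,u$, we have $u\,S_k\,s$, so $\D_kA_s\subseteq(\D_kA)_u$ and $x\in\Box_{k+1}\bigl((\D_kA)_u\bigr)$. This means that $(x,t)\in\Box_{k+1}\D_kA$.
\end{proof}

The finite structure in the next proof is a variant of the one used by Beklemishev \cite{Bek} for the subsystem $\mathsf J$ of $\GLP$.

\begin{thm}\label{transfer}
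Suppose $\GLP\nvdash\varphi$ and all modalities of $\varphi$ are among $\Box_0,\dotsc,\Box_n$. Then there are a number $m$ and a structure $T$ as in Lemma \ref{product} such that, for any frame $X$ with $\D_n^mX\neq\emptyset$, some subframe of $X\times T$ refutes $\varphi$.
\end{thm}
\begin{proof}
Let $\Phi$ be the least set that contains $\varphi$, is closed under subformulas and, together with any $\Box_j\psi$, contains $\Box_k\psi$ for all $k\leqslant n$. This set is finite. For $t\subseteq\Phi$, let $\hat t$ be the conjunction of the formulas from $t$ and the negations of the formulas from $\Phi\setminus t$. Let $T$ consist of all $t$ such that $\hat t$ is consistent with $\GLP$. For $t\in T$, put $t_k=\{\psi\mid\Box_k\psi\in t\}$. By axiom (v), $t_0\subseteq\dotsb\subseteq t_n$. For $k\leqslant n$, we define
\begin{align*}
t\,S_k\,s&\Longleftrightarrow t_k\subseteq s\cap s_k\text{ and }t_j=s_j\text{ for all }j<k,\\
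t\,R_k\,s&\Longleftrightarrow t\,S_k\,s\text{ and }t_k\neq s_k.
\end{align*}
For $k>n$, we put $S_k=\emptyset$. The relations $S_k$ are transitive, and $S_{k+1}\subseteq S_k$ because $t_k\subseteq t_{k+1}$ for $k<n$. The set of $S_k$-successors of $t$ depends only on $t_0,\dotsc,t_k$. Hence Lemma \ref{product} applies.

We claim that, if $\Box_k\psi\in\Phi\setminus t$, then $t\,R_k\,s$ and $\psi\notin s$ for some $s\in T$. Let $\theta$ be the conjunction of the formulas $\eta\wedge\Box_k\eta$ for $\eta\in t_k$ and of all conjuncts of $\hat t$ of the form $\Box_j\eta$ or $\neg\Box_j\eta$ with $j<k$. By transitivity and axioms (iv) and (v), $\GLP\vdash\hat t\to\Box_k\theta$. If $\GLP\vdash\theta\to(\Box_k\psi\to\psi)$, then axiom (iii) gives $\GLP\vdash\hat t\to\Box_k\psi$, which is impossible. Therefore $\theta\wedge\Box_k\psi\wedge\neg\psi$ is consistent with $\hat s$ for some $s\in T$, and this $s$ is as required.

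Along $R=R_0\cup\dotsb\cup R_n$, the tuple $(|t_0|,\dotsc,|t_n|)$ increases lexicographically. So we can define $m(t)$ as the length of the longest $R$-chain starting at $t$. Let $m$ be the maximum of these numbers. Given a frame $X$ with $\D_n^mX\neq\emptyset$, consider the subframe
\[Y=\{(x,t)\in X\times T\mid x\in\D_n^{m(t)}X\}.\]
All sections $Y_t$ are non-empty. If $t\,R_k\,s$, then $m(t)>m(s)$ and
\begin{equation}\label{sections}
Y_t\subseteq\D_n\D_n^{m(s)}X\subseteq\D_kY_s.
\end{equation}

Put $v(p)=\{(x,t)\in Y\mid p\in t\}$. We show by induction on $\psi\in\Phi$ that $v(\psi)=\{(x,t)\in Y\mid\psi\in t\}$. The Boolean cases are clear. By the induction hypothesis, $\Box_k\psi$ fails at $(x,t)\in Y$ if and only if $x\in\D_kY_s$ for some $s$ such that $t\,S_k\,s$ and $\psi\notin s$. If $\Box_k\psi\in t$, there is no such $s$ by the definition of $S_k$. If $\Box_k\psi\notin t$, such an $s$ exists by the claim and (\ref{sections}).

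Since $\neg\varphi$ is consistent, $\varphi\notin t$ for some $t\in T$. Thus $Y$ refutes $\varphi$.
\end{proof}

\begin{cor}\label{criterion}
The logic $\GLP$ is complete if and only if each of the formulas $\Box_n\bot$ is refuted by some frame.
\end{cor}
\begin{proof}
The formulas $\Box_n\bot$ are not theorems, which gives one implication. The other follows from Theorem \ref{transfer} and Lemma \ref{elementary}(2).
\end{proof}

In particular, the completeness theorem of \cite{BG13} follows from the existence of a $\GLP$-space with non-discrete topologies, which is proved in Section 5 of that article.

\section{Tame frames}

In this section, we introduce frames that do not yield ultrafilters. We show that their filters $\mathcal F_k(x)$ behave in some respects like normal filters on a cardinal.

\begin{definition}
A frame $X$ is \emph{tame} if there are no $k\in\omega$, $x\in X$, $P\subseteq X$ and $h\colon P\to\omega$ for which $\{S\subseteq\omega\mid x\in\D_kh^{-1}(S)\}$ is a non-principal ultrafilter.
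\end{definition}

Subframes of tame frames are tame. If every ultrafilter on $\omega$ is principal, then all frames are tame. A frame is also tame if it is \emph{countably additive}, i.e.\ if all operations $\D_k$ preserve unions of $\omega$-sequences of sets.

It is convenient to use the following hypothesis, which will be eliminated in the proof of Theorem \ref{main}:
\begin{equation}
\text{every countably complete ultrafilter on an ordinal is principal.}\tag{$*$}
\end{equation}
We call a function defined on a subset of a frame \emph{$k$-locally constant} if all its fibres are $k$-open.

\begin{lem}\label{constancy}
Suppose $X$ is tame, $h\colon P\to I$ is $k$-locally constant and $x\in\D_{k+1}P$. Suppose also that $I$ is countable, or that $I$ is well-orderable and $(*)$ holds. Then $x\in\D_{k+1}h^{-1}(i)$ for some $i\in I$.
\end{lem}
\begin{proof}
Let $U=\{S\subseteq I\mid x\in\D_{k+1}h^{-1}(S)\}$. By (F1), the sets outside $U$ form a proper ideal. For any $S\subseteq I$, the sets $h^{-1}(S)$ and $h^{-1}(I\setminus S)$ are disjoint and $k$-open. By Lemma \ref{elementary}(3), at most one of $S$ and $I\setminus S$ belongs to $U$. Hence $U$ is an ultrafilter.

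For any $g\colon I\to\omega$, tameness applied to $g\circ h$ shows that some fibre of $g$ belongs to $U$. So $U$ is countably complete. Under either of our assumptions, $U$ is principal.
\end{proof}

\begin{lem}\label{club}
Suppose $X$ is a tame frame with a height function $f$, and $x\in X$.
\begin{enumerate}
\item Let $C$ be a closed unbounded subset of a limit ordinal $f(x)$. If $C$ is countable or $(*)$ holds, then $f(y)\in C$ for $2$-almost all $y$ at $x$.
\item If $x\in\D_2X$, then $f(x)$ has uncountable cofinality.
\end{enumerate}
\end{lem}
\begin{proof}
1. Put $P=\{y\mid f(y)<f(x),\ f(y)\notin C\}$. For $y\in P$, let $h(y)$ be the least element of $C$ above $f(y)$. We check that $h$ is $1$-locally constant. Let $y\in P$. If $y\notin\D_1X$, there is nothing to prove. Otherwise, $f(y)$ is a non-zero limit ordinal outside $C$, so $\gamma=\sup(C\cap f(y))<f(y)$. For $1$-almost all $z$ at $y$, we have $\gamma<f(z)<f(y)$, whence $z\in P$ and $h(z)=h(y)$.

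If $x\in\D_2P$, then $x\in\D_2h^{-1}(c)$ for some $c\in C$ by Lemma \ref{constancy}. This is impossible, since $f$ is bounded by $c<f(x)$ on $h^{-1}(c)$. Hence $x\notin\D_2P$.

2. A limit ordinal of cofinality $\omega$ has two disjoint unbounded subsets of order type $\omega$. Both are closed. By the first item, the filter $\mathcal F_2(x)$ would be improper.
\end{proof}

\begin{definition}
Let $f$ be a height function on $X$, and let $P\subseteq X$. A family of sets $D_y\subseteq L_{f(y)}$, where $y\in P$, is \emph{$k$-coherent} if, for every $y\in P$,
\[z\in P\quad\text{and}\quad D_z=D_y\cap L_{f(z)}\qquad\text{for $k$-almost all $z$ at $y$.}\]
\end{definition}

The next lemma is our substitute for normality.

\begin{lem}\label{thread}
Assume $(*)$. Suppose $X$ is a tame frame with a height function $f$, $k\geqslant1$, $x\in\D_{k+1}P$ and $f(y)<f(x)$ for all $y\in P$. Then, for any $k$-coherent family $(D_y)_{y\in P}$, there is $D\subseteq L_{f(x)}$ such that
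\[x\in\D_{k+1}\{y\in P\mid D_y=D\cap L_{f(y)}\}.\]
\end{lem}
\begin{proof}
First observe that, if $a\in L_{f(y)}$, then $a\in L_{f(z)}\subseteq L_{f(y)}$ for $1$-almost all $z$ at $y$. This is trivial if $y\notin\D_1X$. Otherwise, $f(y)$ is a limit ordinal and $a\in L_\gamma$ for some $\gamma<f(y)$.

For $a\in L_{f(x)}$, put
\[V_a=\{y\in P\mid a\in D_y\},\qquad W_a=\{y\in P\mid a\in L_{f(y)}\setminus D_y\}.\]
These sets are disjoint. By coherence and the observation, they are $k$-open. We define $D=\{a\in L_{f(x)}\mid x\in\D_{k+1}V_a\}$.

For $y\in P$, let $\Delta_y$ be the symmetric difference of $D_y$ and $D\cap L_{f(y)}$. Put $P'=\{y\in P\mid\Delta_y\neq\emptyset\}$. It suffices to show that $x\notin\D_{k+1}P'$. For $y\in P'$, let $h(y)$ be the least element of $\Delta_y$ in the canonical well-ordering $<_L$ of $L$. For $k$-almost all $z$ at $y$, we have $z\in P$, $\Delta_z=\Delta_y\cap L_{f(z)}$ and $h(y)\in L_{f(z)}$. For such $z$, we obtain $z\in P'$ and $h(z)=h(y)$. Thus $h\colon P'\to L_{f(x)}$ is $k$-locally constant.

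Assume $x\in\D_{k+1}P'$. By Lemma \ref{constancy}, $x\in\D_{k+1}h^{-1}(a)$ for some $a$.

Case 1. Suppose $a\in D$. Then $h^{-1}(a)\subseteq W_a$, so $x\in\D_{k+1}V_a\cap\D_{k+1}W_a$. This contradicts Lemma \ref{elementary}(3).

Case 2. Suppose $a\notin D$. Then $h^{-1}(a)\subseteq V_a$, so $x\in\D_{k+1}V_a$. This contradicts the definition of $D$.
\end{proof}

\section{From tame frames to indescribable cardinals}

In this section, we prove the main result. We first pass to a subframe in which all heights are inaccessible in $L$. Then we show that second-order statements about $L$ reflect along the filters $\mathcal F_k(x)$.

Let $n\geqslant1$. A subset $A$ of an inaccessible cardinal $\kappa$ is \emph{$\Pi^1_n$-indescribable in $\kappa$} if, for any $R\subseteq V_\kappa$, every $\Pi^1_n$-sentence true in $(V_\kappa,\in,R)$ is true in $(V_\beta,\in,R\cap V_\beta)$ for some $\beta\in A$. The cardinal $\kappa$ is \emph{$\Pi^1_n$-indescribable} if this holds for $A=\kappa$. The $\Pi^1_1$-indescribable cardinals are the weakly compact ones. We use three facts about $L$.

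\begin{prop}[global square; Jensen \cite{Jen}, see also {\cite[Chapter VI]{Dev}}]\label{square}
In $L$, there is a definable sequence $(C_\beta)$, indexed by the singular limit ordinals, such that $C_\beta$ is closed unbounded in $\beta$, $\otp C_\beta<\beta$, and every limit point $\gamma<\beta$ of $C_\beta$ is singular and satisfies $C_\gamma=C_\beta\cap\gamma$.
\end{prop}

\begin{prop}[see {\cite[Section 3]{Kan}}]\label{sigma}
There is a sentence $\sigma$ such that a transitive set satisfies $\sigma$ if and only if it is $L_\delta$ for a limit ordinal $\delta>\omega$. Each such $L_\delta$ is an initial segment of $<_L$, and the restriction of $<_L$ to $L_\delta$ is definable over $L_\delta$ by a formula not depending on $\delta$.
\end{prop}

\begin{prop}[Silver, see {\cite[Section 9]{Kan}}]\label{silver}
In $\ZFC$, if there is a measurable cardinal, then every uncountable cardinal is $\Pi^1_n$-indescribable in $L$ for all $n$.
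\end{prop}

\begin{lem}\label{inaccessible}
Assume $(*)$. Suppose $X$ is tame and $x\in\D_3X$. Then there are a set $Y\in\mathcal F_3(x)$ containing $x$ and a height function $f$ on the subframe $Y$ such that $f(x)=\cf\rho(x)$ and all values of $f$ are inaccessible in $L$.
\end{lem}
\begin{proof}
By Lemma \ref{club}, the regular cardinal $\kappa=\cf\rho(x)$ is uncountable. Fix a closed unbounded set $C\subseteq\rho(x)$ of order type $\kappa$. Put $Z=\{x\}\cup\{y\mid\rho(y)\in C\}$ and $f(y)=\otp(C\cap\rho(y))$ for $y\in Z$. By Lemma \ref{club}, $Z\in\mathcal F_2(x)$. We have $f(x)=\kappa$ and $f(y)<\kappa$ for $y\neq x$.

The map $f$ is a height function on the subframe $Z$. Indeed, for $y,z\in Z$, the inequality $\rho(z)<\rho(y)$ implies $f(z)<f(y)$. If $\gamma<f(y)$ and $c$ is the $\gamma$-th element of $C$, then $c<\rho(y)$, and $\rho(z)>c$ implies $f(z)>\gamma$.

From now on, we work in the tame frame $Z$, where $x\in\D_3Z$. Let $P$ be the set of all $y\in Z$ such that $f(y)$ is a limit ordinal singular in $L$. Note that $x\notin P$. We claim that the family $(C_{f(y)})_{y\in P}$ given by Proposition \ref{square} is $2$-coherent. It is enough to consider $y\in P\cap\D_2Z$. By Lemma \ref{club}(2), the limit points of $C_{f(y)}$ form a closed unbounded subset of $f(y)$. By Lemma \ref{club}(1), $f(z)$ is such a limit point for $2$-almost all $z$ at $y$. For these $z$, we have $z\in P$ and $C_{f(z)}=C_{f(y)}\cap L_{f(z)}$, as claimed.

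Assume $x\in\D_3P$. By Lemma \ref{thread}, there are $D\subseteq L_\kappa$ and $Q\subseteq P$ such that $x\in\D_3Q$ and $C_{f(y)}=D\cap L_{f(y)}$ for all $y\in Q$. Since $f(Q)$ is unbounded in $\kappa$, the set $D$ is an unbounded subset of $\kappa$. The ordinals $\beta<\kappa$ closed under the increasing enumeration of $D$ form a closed unbounded set, and they satisfy $\otp(D\cap\beta)=\beta$. By Lemma \ref{club}, $f(y)$ is such an ordinal for some $y\in Q$. Then $\otp C_{f(y)}=f(y)$, a contradiction.

Thus $x\notin\D_3P$. Since the limit ordinals above $\omega$ are closed unbounded in $\kappa$, the ordinal $f(y)$ is an uncountable regular cardinal in $L$ for $3$-almost all $y$ at $x$. In particular, the cardinals of $L$ are unbounded in $\kappa$. Hence $\kappa$ is inaccessible in $L$, and the limit cardinals of $L$ are closed unbounded in $\kappa$. By Lemma \ref{club} again, $f(y)$ is inaccessible in $L$ for $3$-almost all $y$ at $x$. It remains to put $Y=\{y\in Z\mid f(y)\text{ is inaccessible in }L\}$.
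\end{proof}

Let $\beta$ be inaccessible in $L$, so that $L_\beta=V_\beta^L$, and let $A$ be a constructible set. We write
\[\beta\vDash\varphi(A)\]
if the second-order formula $\varphi$ is true in $(L_\beta,\in,A\cap L_\beta)$ when its set quantifiers range over the constructible subsets of $L_\beta$. The letter $A$ may also stand for a finite tuple of sets. The classes $\Pi^1_0$ and $\Sigma^1_0$ consist of the first-order formulas. Since choice holds in $L$, the class $\Sigma^1_n$ for $n\geqslant1$ is closed, up to an equivalence uniform in $\beta$, under $\wedge$, $\vee$, first-order quantifiers and existential set quantifiers.

The set $D$ produced by Lemma \ref{thread} need not be constructible. To deal with this, we attach to each constructible set a certificate of its constructibility that survives unions.

For a limit ordinal $\beta>\omega$, a \emph{presentation over $\beta$} is a well-founded extensional relation $E$ on $L_\beta$ such that $(L_\beta,E)\vDash\sigma$ and, for each $a\in L_\beta$, the $E$-predecessors of the pair $(0,a)$ are exactly the pairs $(0,b)$ with $b\in a$. The Mostowski collapse $\pi$ maps $(L_\beta,E)$ onto some $L_\delta$, and $\pi((0,a))=a$. Hence, for any $c\in L_\beta$, the set
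\[E[c]=\{a\in L_\beta\mid(0,a)\,E\,c\}=\pi(c)\cap L_\beta\]
is constructible.

A \emph{code over $\beta$} is the satisfaction relation of $(L_\beta,E)$ for a presentation $E$. It consists of all pairs $(\theta,s)$ such that $\theta$ is a first-order formula, coded by a natural number, and $s$ is a finite tuple from $L_\beta$ satisfying $\theta$ in $(L_\beta,E)$. Thus a code is a subset of $L_\beta$. For any set $D$, let $B(D)$ be the set of all $a$ such that $D$ contains the pair formed by the formula $v_0\in v_1$ and the tuple $((0,a),\emptyset)$. If $D$ is the code of $E$, then $B(D)=E[\emptyset]$. For $D\subseteq L$ and any limit $\beta>\omega$, we have $B(D\cap L_\beta)=B(D)\cap L_\beta$.

If $\beta$ is inaccessible in $L$, then $L_\beta$ contains all constructible $\omega$-sequences of its elements. Therefore, for constructible sets, being a presentation and being a code over $\beta$ are first-order properties over $L_\beta$, uniformly in $\beta$.

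\begin{lem}\label{codes}\leavevmode
\begin{enumerate}
\item If $\beta$ is inaccessible in $L$, then every constructible set $B\subseteq L_\beta$ equals $B(D)$ for some constructible code $D$ over $\beta$.
\item If $\cf\alpha>\omega$, $D\subseteq L_\alpha$ and $D\cap L_\beta$ is a code over $\beta$ for unboundedly many $\beta<\alpha$, then $B(D)\in L$.
\end{enumerate}
\end{lem}
\begin{proof}
1. Work in $L$. Take a limit ordinal $\delta$ such that $\beta<\delta<\beta^+$ and $B\in L_\delta$. There is a bijection $\pi\colon L_\beta\to L_\delta$ such that $\pi((0,a))=a$ for all $a\in L_\beta$ and $\pi(\emptyset)=B\cup\{L_\beta\}$. The relation $\pi(c)\in\pi(d)$ is a presentation $E$ with $E[\emptyset]=B$.

2. The structures coded by the sets $D\cap L_\beta$ form an elementary chain, because their satisfaction relations agree. Its union $(L_\alpha,E)$ is extensional, satisfies $\sigma$ and meets the condition on the predecessors of the pairs $(0,a)$. If $E$ were ill-founded, it would have a descending $\omega$-sequence, since $L_\alpha$ is well-orderable. As $\cf\alpha>\omega$, this sequence would lie in a member of the chain, which is impossible. So $E$ is a presentation over $\alpha$, and $B(D)=E[\emptyset]\in L$.
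\end{proof}

The following is a form of the standard fact that $<_L$ is a good well-ordering.

\begin{lem}\label{least}
For any $n\geqslant1$ and any $\Pi^1_{n-1}$-formula $\chi(A,D)$, there is a $\Sigma^1_n$-formula $\chi^*(A,D)$ with the following property. If $\beta$ is inaccessible in $L$, $A$ is constructible and $D$ is a constructible subset of $L_\beta$, then $\beta\vDash\chi^*(A,D)$ if and only if $D$ is the $<_L$-least subset of $L_\beta$ such that $\beta\vDash\chi(A,D)$.
\end{lem}
\begin{proof}
Let $\chi^*(A,D)$ say that $\chi(A,D)$ holds and that there are a presentation $E$ and an element $d$ such that
\begin{itemize}
\item[(a)] the $E$-predecessors of $d$ are exactly the pairs $(0,a)$ with $a\in D$;
\item[(b)] $\neg\chi(A,E[c])$ holds for every $c$ such that $(L_\beta,E)\vDash c<_Ld$ and all $E$-predecessors of $c$ have the form $(0,a)$.
\end{itemize}
By the closure properties mentioned above, this formula is $\Sigma^1_n$. For any constructible $D\subseteq L_\beta$, a constructible presentation $E$ and an element $d$ satisfying (a) can be obtained as in the proof of Lemma \ref{codes}(1). For any such $E$ and $d$, the collapse maps $d$ to $D$. By Proposition \ref{sigma}, the sets $E[c]$ in (b) are then exactly the subsets of $L_\beta$ that precede $D$ in $<_L$.
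\end{proof}

\begin{lem}\label{reflection}
Assume $(*)$. Suppose $X$ is a tame frame with a height function $f$ all of whose values are inaccessible in $L$. Let $n\geqslant0$, $x\in X$, and let $A$ be constructible. If $\varphi$ is a $\Sigma^1_{n+1}$-formula and $f(x)\vDash\varphi(A)$, then $f(y)\vDash\varphi(A)$ for $(n+2)$-almost all $y$ at $x$.
\end{lem}
\begin{proof}
We argue by induction on $n$, for all $x$, $A$ and $\varphi$ at once. Put $\alpha=f(x)$. Adding witnesses for the leading existential set quantifiers to the parameters, we may assume that $\varphi$ is $\Pi^1_n$.

Case 1. Suppose $n=0$. The ordinals $\beta<\alpha$ such that $(L_\beta,\in,A\cap L_\beta)$ is an elementary substructure of $(L_\alpha,\in,A\cap L_\alpha)$ form a closed unbounded set, since $\alpha$ is regular and uncountable in $L$. It remains to apply Lemma \ref{club}.

Case 2. Suppose $n\geqslant1$. Write $\varphi(A)$ as $\forall B\,\neg\psi(A,B)$, where $\psi$ is $\Pi^1_{n-1}$. Put
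\[P=\{y\in X\mid f(y)<\alpha\text{ and }f(y)\vDash\exists B\,\psi(A,B)\}\]
and assume, towards a contradiction, that $x\in\D_{n+2}P$. Let $\chi(A,D)$ be the $\Pi^1_{n-1}$-formula saying that $D$ is a code and $\psi(A,B(D))$ holds. For $y\in P$, let $D_y$ be the $<_L$-least subset of $L_{f(y)}$ such that $f(y)\vDash\chi(A,D_y)$. It exists by Lemma \ref{codes}(1).

We claim that the family $(D_y)_{y\in P}$ is $(n+1)$-coherent. Let $y\in P$. By Lemma \ref{least}, $f(y)\vDash\chi^*(A,D_y)$. Since $\chi^*$ is $\Sigma^1_n$, the induction hypothesis at the world $y$ shows that $f(z)<f(y)$ and $f(z)\vDash\chi^*(A,D_y\cap L_{f(z)})$ for $(n+1)$-almost all $z$ at $y$. By Lemma \ref{least} again, each such $z$ belongs to $P$ and satisfies $D_z=D_y\cap L_{f(z)}$. The claim is proved.

By Lemma \ref{thread}, there are $D\subseteq L_\alpha$ and $Q\subseteq P$ such that $x\in\D_{n+2}Q$ and $D_y=D\cap L_{f(y)}$ for all $y\in Q$. The set $f(Q)$ is unbounded in $\alpha$, and $\cf\alpha>\omega$ by Lemma \ref{club}(2). By Lemma \ref{codes}(2), the set $B=B(D)$ is constructible. For $y\in Q$, we have $B\cap L_{f(y)}=B(D_y)$, so $f(y)\vDash\psi(A,B)$.

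On the other hand, $\alpha\vDash\varphi(A)$ implies $\alpha\vDash\neg\psi(A,B)$. The formula $\neg\psi$ is $\Sigma^1_n$. By the induction hypothesis, $f(y)\vDash\neg\psi(A,B)$ for $(n+1)$-almost all $y$ at $x$. This contradicts $x\in\D_{n+2}Q\subseteq\D_{n+1}Q$.
\end{proof}

\begin{thm}\label{main}
Suppose $X$ is a tame frame, $n\geqslant1$ and $x\in\D_{n+2}X$. Then $\cf\rho(x)$ is $\Pi^1_n$-indescribable in $L$.
\end{thm}
\begin{proof}
By Lemma \ref{club}(2), which does not use $(*)$, the cardinal $\kappa=\cf\rho(x)$ is uncountable.

Case 1. Suppose $(*)$ fails, as witnessed by an ultrafilter $U$. In the model $L[U]$ of $\ZFC$, the set $U\cap L[U]$ is a countably complete non-principal ultrafilter. Hence $L[U]$ has a measurable cardinal, and $\kappa$ is an uncountable cardinal there. We apply Proposition \ref{silver} in $L[U]$.

Case 2. Suppose $(*)$ holds. Take $Y$ and $f$ from Lemma \ref{inaccessible}. The subframe $Y$ is tame, and $x\in\D_{n+2}Y$ because $Y\in\mathcal F_3(x)\subseteq\mathcal F_{n+2}(x)$. Assume $\kappa\vDash\varphi(A)$, where $\varphi$ is $\Pi^1_n$ and $A$ is constructible. By Lemma \ref{reflection}, there is $y\in Y$ such that $f(y)<\kappa$ and $f(y)\vDash\varphi(A)$. Since $\kappa$ and $f(y)$ are inaccessible in $L$, this is the required instance of indescribability.
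\end{proof}

\begin{cor}\label{dichotomy}
If $n\geqslant1$ and some frame refutes $\Box_{n+2}\bot$, then there is a non-principal ultrafilter on $\omega$ or a $\Pi^1_n$-indescribable cardinal in $L$.
\end{cor}

\section{Completeness without ultrafilters}

In this section, we prove that Corollary \ref{dichotomy} is optimal and derive the independence results. We begin with the well-known frame given by the indescribability filters (cf.\ \cite{BG14,Bag}), and then transfer it to a model without non-principal ultrafilters on $\omega$.

\begin{lem}\label{loeb}
Suppose $X$ is a set of ordinals and $\D$ is a transitive operation on $\mathcal P(X)$ that satisfies (F1) and is \emph{local}, i.e.\ $\alpha\notin\D(X\setminus\alpha)$ for all $\alpha\in X$. Then $\D$ satisfies (F2).
\end{lem}
\begin{proof}
Put $A'=A\setminus\D A$. We show by induction on $\alpha\in\D A$ that $\alpha\in\D A'$. By locality, $\alpha\in\D(A\cap\alpha)$. By the induction hypothesis, $A\cap\alpha\subseteq A'\cup\D A'$. Hence $\alpha\in\D A'\cup\D\D A'=\D A'$.
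\end{proof}

We need two facts of $\ZFC$ (see \cite[Section 6]{Kan}). For $m\geqslant1$, the subsets of $\kappa$ that are not $\Pi^1_m$-indescribable in $\kappa$ are closed under countable unions. Besides, the statement that $\beta$ is inaccessible and $A\cap\beta$ is $\Pi^1_m$-indescribable in $\beta$ is expressed over $(V_\beta,\in,A\cap\beta)$ by a single $\Pi^1_{m+1}$-sentence.

For an ordinal $\lambda\geqslant\omega_\omega$, put $X_\lambda=\{\alpha<\lambda\mid\cf\alpha>\omega\}$. For $\alpha\in X_\lambda$ and $A\subseteq X_\lambda$, we set $\alpha\in\D_kA$ if $A\cap\alpha$ is
\[
\begin{cases}
\text{non-empty}&\text{for }k=0;\\
\text{unbounded in }\alpha&\text{for }k=1;\\
\text{stationary in }\alpha&\text{for }k=2;\\
\Pi^1_{k-2}\text{-indescribable in }\alpha&\text{for }k\geqslant3.
\end{cases}
\]
The last clause includes the requirement that $\alpha$ be inaccessible.

\begin{lem}[$\ZFC$]\label{indframe}
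The structure $X_\lambda$ is a countably additive frame, and $\D_2^mX_\lambda\neq\emptyset$ for all $m$. If $n\geqslant1$ and $\kappa<\lambda$ is $\Pi^1_n$-indescribable, then $\kappa\in\D_{n+2}X_\lambda$.
\end{lem}
\begin{proof}
The operations are countably additive and local. Transitivity is clear for $k\leqslant1$. For $k=2$, if a closed unbounded set misses $A$, then the set of its limit points misses $\D_2A$. For $k\geqslant3$, we reflect a given sentence twice. So (F2) holds by Lemma \ref{loeb}. Condition (F3) is clear, as indescribable sets are stationary.

To check (F4), assume $\alpha\in\D_kA$. If $k=0$, then $X_\lambda\setminus\D_0A$ is bounded in $\alpha$. If $k=1$, then the limit points of $A$ form a closed unbounded subset of $\alpha$ that misses $X_\lambda\setminus\D_1A$. If $k\geqslant2$, then the condition $\beta\in\D_kA$ is expressed over $(V_\beta,\in,A\cap\beta)$ by a $\Pi^1_{k-1}$-sentence. This sentence is true at $\alpha$ and false at all $\beta\in X_\lambda\setminus\D_kA$. In each case, $\alpha\notin\D_{k+1}(X_\lambda\setminus\D_kA)$.

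By induction on $m$, the set $\D_2^mX_\lambda$ contains all ordinals below $\lambda$ of cofinality at least $\omega_{m+1}$. The last assertion holds because inaccessibility is expressed by a $\Pi^1_1$-sentence.
\end{proof}

Let $G$ be generic over $L$ for the forcing with finite partial functions from $\omega_1\times\omega$ to $2$. Let $N$ be the class of all sets hereditarily definable in $L[G]$ from $\omega$-sequences of ordinals. It is an inner model of $\ZF+\DC$ (see \cite{Sol} or \cite[Chapter 26]{Jech}). The next lemma is standard, and its first item is due to Feferman \cite{Fef}.

\begin{lem}\label{model}\leavevmode
\begin{enumerate}
\item In $N$, every ultrafilter on $\omega$ is principal.
\item Every set of ordinals in $N$ has the form $\bigcup_{p\in H}A_p$, where $H\subseteq Q$ and $(A_p)_{p\in Q}$ is a constructible family that is countable in $L$.
\end{enumerate}
\end{lem}
\begin{proof}
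For $\xi<\omega_1$, let $G_\xi$ be the restriction of $G$ to $\xi\times\omega$. By the countable chain condition, each $\omega$-sequence of ordinals from $L[G]$ lies in some $L[G_\xi]$.

1. Let $U\in N$ be an ultrafilter on $\omega$ defined from $s\in L[G_\xi]$, and let $c\subseteq\omega$ be the $\xi$-th Cohen real. Some $p\in G$ decides whether $c$ belongs to the set so defined. Flip the values of the generic function at all pairs $(\xi,j)$ outside the domain of $p$. The resulting generic filter contains $p$ and gives the same model $L[G]$ and the same $s$. Hence its $\xi$-th real $c'$ belongs to $U$ if and only if $c$ does. As $c'$ differs from $\omega\setminus c$ by a finite set, $U$ is principal.

2. By homogeneity of the forcing over $L[G_\xi]$, a set of ordinals $A$ definable from $s\in L[G_\xi]$ belongs to $L[G_\xi]$. Let $Q$ be the countable forcing that adds $H=G_\xi$, let $\dot A$ be a $Q$-name for $A$, and put $A_p=\{\alpha\mid p\Vdash\alpha\in\dot A\}$.
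\end{proof}

\begin{lem}\label{lift}
Let $X$ be a frame $X_\lambda$ constructed in $L$. Then, in $N$, the set $X$ carries a frame whose operations agree with those of $X_\lambda$ on constructible sets.
\end{lem}
\begin{proof}
Work in $N$. For $A\subseteq X$, put
\[\D_k'A=\bigcap\{\D_kB\mid A\subseteq B\subseteq X,\ B\in L\}.\]
These operations extend the original ones. They are local and satisfy (F1) and (F3). If $A\subseteq B\in L$, then $\D_k'A\subseteq\D_kB$ and $\D_k'\D_k'A\subseteq\D_k\D_kB\subseteq\D_kB$. So they are transitive, and (F2) follows from Lemma \ref{loeb}.

To check (F4), assume $\alpha\in\D_k'A$. Write $A=\bigcup_{p\in H}A_p$ as in Lemma \ref{model}, where we may take $A_p\subseteq X$ for all $p\in Q$. The set $B=\bigcup\{A_p\mid p\in Q,\ \alpha\notin\D_kA_p\}$ is constructible, and $\alpha\notin\D_kB$ by countable additivity in $L$. Hence $A\not\subseteq B$, so $\alpha\in\D_kA_p$ for some $p\in H$. Since $\D_kA_p\subseteq\D_k'A$, we have
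\[\D_{k+1}'(X\setminus\D_k'A)\subseteq\D_{k+1}(X\setminus\D_kA_p).\]
By (F4) in $L$, the right-hand side does not contain $\alpha$.
\end{proof}

\begin{thm}\label{inN}
The following statements hold in $N$.
\begin{enumerate}
\item For $n\geqslant1$, some frame refutes $\Box_{n+2}\bot$ if and only if $L$ has a $\Pi^1_n$-indescribable cardinal.
\item The logic $\GLP$ is complete if and only if $L$ has a $\Pi^1_n$-indescribable cardinal for every $n$.
\item If $L$ has no weakly compact cardinal, then the formulas valid in all frames are exactly the theorems of $\GLP+\Box_3\bot$.
\end{enumerate}
\end{thm}
\begin{proof}
In the first item, the left-to-right implication follows from Corollary \ref{dichotomy} and Lemma \ref{model}(1), and the converse follows from Lemmas \ref{indframe} and \ref{lift}. The second item follows from the first by Corollary \ref{criterion}.

Assume $L$ has no weakly compact cardinal. By the first item, all theorems of $\GLP+\Box_3\bot$ are valid in all frames. Conversely, let $\varphi$ be valid in all frames. Replacing the subformulas $\Box_k\psi$ with $k\geqslant3$ by $\top$, we obtain a formula $\varphi'$ that is equivalent to $\varphi$ in $\GLP+\Box_3\bot$, and hence is also valid. By Lemmas \ref{indframe} and \ref{lift}, there is a frame $X$ such that $\D_2^mX\neq\emptyset$ for all $m$. By Theorem \ref{transfer}, $\GLP\vdash\varphi'$.
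\end{proof}

\begin{cor}\label{independence}
If $\ZF$ is consistent, then completeness of $\GLP$ is independent of $\ZF+\DC$. Moreover, $\ZF+\DC$ does not prove that some frame refutes $\Box_3\bot$.
\end{cor}
\begin{proof}
Completeness is provable in $\ZFC$ \cite{BG13}. For the other direction, apply Theorem \ref{inN} over a model of $V=L$ without inaccessible cardinals.
\end{proof}

\begin{cor}\label{equi}
The following theories are equiconsistent:
\begin{itemize}
\item[(a)] $\ZFC$ $+$ for every $n$, there is a $\Pi^1_n$-indescribable cardinal;
\item[(b)] $\ZF+\DC$ $+$ every ultrafilter on $\omega$ is principal $+$ $\GLP$ is complete;
\item[(c)] the theory (b) without $\DC$;
\item[(d)] $\ZFC$ $+$ $\GLP$ is complete with respect to countably additive frames.
\end{itemize}
\end{cor}
\begin{proof}
The theory (a) implies (d) by Lemma \ref{indframe} and Theorem \ref{transfer}, since countable additivity passes to the products $X\times T$ and to subframes. Each of (b), (c) and (d) implies that every formula $\Box_n\bot$ is refuted by a tame frame. By Theorem \ref{main}, each of them implies that (a) holds in $L$. Finally, if (a) holds in $L$, then (b) and (c) hold in $N$ by Theorem \ref{inN}.
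\end{proof}

The next corollary shows that explicit frames cannot be expected even in the presence of the axiom of choice.

\begin{cor}\label{definable}
If $\ZF$ is consistent, then so is $\ZFC$ together with the following statement: $\Box_3\bot$ is valid in every frame that is definable from ordinals and reals and whose worlds are ordinals or reals.
\end{cor}
\begin{proof}
Consider $L[G]$, where $L$ has no weakly compact cardinal, and let $X$ be such a frame. The set $X$ belongs to $N$. For $A\in N$ with $A\subseteq X$, the sets $\D_kA$ belong to $N$, and so does the sequence of the restrictions of the operations $\D_k$ to $\mathcal P(X)\cap N$. These restrictions form a frame in $N$. By Theorem \ref{inN}, $\D_3X=\emptyset$.
\end{proof}

\begin{remark}
The fragment of $\GLP$ with two modalities is complete \cite{BBI}, and this is provable in $\ZF$. It suffices to apply Theorem \ref{transfer} to the ordinal $\omega^\omega$ with the left and the interval topologies, putting $\D_kA=\emptyset$ for $k\geqslant2$. The fragment with three modalities is complete in $N$. However, by Lemma \ref{club}(2), the formula $\Box_2\bot$ is valid in all frames if every ultrafilter on $\omega$ is principal and all limit ordinals have cofinality $\omega$. Gitik \cite{Git} obtained a model of the latter statement from a proper class of strongly compact cardinals.
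\end{remark}

\section{Strong completeness}

We finally turn to strong local completeness, which says that every consistent set of formulas is true at some world of some frame under some valuation. It was proved in $\ZFC$ by Shamkanov \cite{Sham}, and it is known to fail for the canonical ordinal space and for the spaces of Beklemishev and Gabelaia (see \cite{AS}). Consider the set
\[\Gamma=\{\D_2p_0\}\cup\{\Box_0(p_i\to\D_2p_{i+1})\mid i\in\omega\}.\]

\begin{thm}\label{strong}
The set $\Gamma$ is consistent with $\GLP$, but it is not satisfiable in any tame frame.
\end{thm}
\begin{proof}
For a given $m$, substitute $\D_2^{m-i}\top$ for $p_i$, where $i\leqslant m$. The formulas $\Box_0(p_i\to\D_2p_{i+1})$ with $i<m$ become theorems, and $\D_2p_0$ becomes the consistent formula $\D_2^{m+1}\top$. So every finite subset of $\Gamma$ is consistent.

Assume $\Gamma$ is true at some world of a tame frame $X$ under a valuation $v$. Put
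\[P_i=v(p_i),\qquad Z_i=v(\Box_0(p_i\to\D_2p_{i+1})),\qquad Z=\bigcap_{i\in\omega}Z_i.\]
The set $W=Z\cap\bigcup_{i\in\omega}\D_2P_i$ is non-empty. Take $x\in W$ of the least rank, so that $x\notin\D_2W$, and fix $i$ such that $x\in\D_2P_i$. Since $x\in Z_i$, we have $x\in\D_2\D_2P_{i+1}$. Since $Z\cap\D_2P_{i+1}\subseteq W$, it follows that $x\in\D_2(X\setminus Z)$.

For $y\in X\setminus Z$, let $h(y)$ be the least $j$ such that $y\notin Z_j$. Each $Z_j$ has the form $\Box_0A$. So it is $0$-open, and its complement is $1$-open. Hence $h$ is $1$-locally constant. By Lemma \ref{constancy}, $x\in\D_2h^{-1}(j)\subseteq\D_0(X\setminus Z_j)$ for some $j$. This is impossible, because $x\in Z_j$ and $Z_j$ is $0$-open.
\end{proof}

\begin{cor}
In $\ZF$, strong local completeness of $\GLP$ implies the existence of a non-principal ultrafilter on $\omega$. In particular, if $L$ has a $\Pi^1_n$-indescribable cardinal for every $n$, then in $N$ the logic $\GLP$ is complete but not strongly complete.
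\end{cor}

\begin{remark}
By the proofs of Theorem \ref{strong} and Lemma \ref{constancy}, in any model of $\Gamma$ the family $\{S\subseteq\omega\mid x\in\D_2h^{-1}(S)\}$ is a non-principal ultrafilter. This bears on the question of Aguilera and Stepanov \cite{AS} mentioned in the introduction: a class of spaces for which $\GLP$ is strongly complete always contains a space from which such an ultrafilter can be defined, given a valuation and a world. The same applies to the extension of $\GLP$ with non-well-founded derivations, since its local derivability relation coincides with that of $\GLP$ \cite{Sham}.
\end{remark}

\end{document}
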